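\documentclass[12pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb}

\title[Homotopy of Hopf Galois extensions via Rees algebras]
{Homotopy of Hopf Galois extensions\\ via Rees algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}

\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Rem}[Lem]{Remark}
\newtheorem{Expl}[Lem]{Example}

\newcommand\pf{\begin{proof}}
\newcommand\epf{\end{proof}}

\newcommand\soc{\operatorname{soc}}
\newcommand\Ind{\operatorname{Ind}}
\newcommand\Ker{\operatorname{Ker}}
\newcommand\id{{\operatorname{id}}}
\newcommand\can{{\operatorname{can}}}
\newcommand\co{{\operatorname{co}}}
\newcommand\ot{\otimes}
\newcommand\sw[1]{{}_{(#1)}}

\numberwithin{equation}{section}

\begin{document}

\maketitle

\vskip 30pt
\noindent
{\sc Abstract}.
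{\it We give a short proof of the theorem of Kassel and Schneider
classifying $U_q(\mathfrak{g})$-Galois extensions up to homotopy.
The homotopies come from the Rees algebra of a filtration of
$U_q(\mathfrak{g})$ by subcoalgebras. No cocycle, pairing or computation
with the defining relations is needed.}

\bigskip
\noindent
{\sc Titre} :
{\bf Alg\`ebres de Rees et homotopie des extensions galoisiennes}

\bigskip
\noindent
{\sc R\'esum\'e}.
{\it Nous donnons une preuve courte du th\'eor\`eme de Kassel et Schneider
sur les classes d'homotopie d'extensions $U_q(\mathfrak{g})$-galoisiennes.
Elle repose sur l'alg\`ebre de Rees d'une filtration de $U_q(\mathfrak{g})$
par des sous-cog\`ebres.}

\bigskip
\noindent
{\sc Mots-cl\'es:}
alg\`ebre de Hopf point\'ee, alg\`ebre de Rees, extension galoisienne,
groupe quantique, homotopie

\bigskip\bigskip

\section*{Introduction}

The aim of this note is to simplify the proof of a theorem of Kassel and
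Schneider. For a Hopf algebra $H$ and an algebra $B$, let $\mathcal{H}_B(H)$
be the set of right faithfully flat $H$-Galois extensions of $B$ modulo the
homotopy relation of \cite{K},~\cite{KS}. The theorem
\cite[Theorem~4.5]{KS} concerns a Drinfeld-Jimbo quantum group
$U_q(\mathfrak{g})$ and its group $G$ of group-like elements. It says that,
for every algebra~$B$, the inclusion of $k[G]$ induces a bijection
$$\mathcal{H}_B(U_q(\mathfrak{g})) \cong \mathcal{H}_B(k[G]).$$

The original proof has three parts. First, for an $\mathbb{N}$-graded Hopf
algebra, $\mathcal{H}_B$ depends only on the component of degree~$0$. Second,
$\mathcal{H}_B$ is unchanged by $2$-cocycle twists. Third, $U_q(\mathfrak{g})$
is a twist of a graded Hopf algebra. For the third part one constructs skew
pairings between the two Borel subalgebras, identifies $U_q(\mathfrak{g})$ with
a quotient of a generalized quantum double, and shows that a cocycle descends
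to this quotient. Masuoka \cite{Ma1},~\cite{Ma2} found a less technical route
to the third part: he defines a bi-Galois object by generators and relations
and proves a triangular decomposition for it. Combined with the first two
parts, this is the simplest earlier proof known to us. The case $B=k$ was
studied further by Aubriot~\cite{Au}.

The proof below uses none of the three parts. Give the generators $E_i$, $F_i$,
$K_i^{\pm1}$ the degrees $1$, $0$, $\pm 1$. The resulting
$\mathbb{Z}$-filtration of $H=U_q(\mathfrak{g})$ consists of
\emph{subcoalgebras}, so its Rees algebra $T\subset H[t,t^{-1}]$ is an
$H$-bicomodule algebra. At $t=1$ it is~$H$, and at $t=0$ its left coaction
factors through~$k[G]$. Hence the cotensor product $A\Box_H T$ joins any Galois
extension $A$ to one that depends only on $A\Box_H k[G]$. Since $T$ is given as
a subalgebra of $H[t,t^{-1}]$, there is no presentation to check and no basis
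to find. All we need to know about $U_q(\mathfrak{g})$ is the comultiplication
of its generators and the independence of the~$K_i$.

In Section~1 we characterize the Galois extensions of a pointed Hopf algebra.
The criterion is a variant of Schneider's \cite[Theorem~I]{S}, and for group
algebras it is Ulbrich's theorem (see \cite[8.1.7]{M}). We prove it directly.

In Section~2 we show that a bicomodule algebra like $T$ yields the desired
bijection, with an explicit inverse. Cotensoring with a bicomodule algebra is
the basic operation of Schauenburg's bi-Galois theory~\cite{Sch}, and
cotensor products over $k[t]$ already serve as homotopies in
\cite[Theorem~2.8]{KS}.

In Section~3 we construct $T$ and deduce the theorem. We then treat the
Frobenius-Lusztig kernels of \cite[Remark~4.6]{KS}. The objects involved are
not new. Up to conventions, the filtration is the ad-invariant filtration of
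Joseph and Letzter \cite{JL} (see also \cite[Section~2.1]{KL}). The algebra
$T/tT$ is a form of Kashiwara's $q$-boson algebra~\cite{Ka} and is close to
Masuoka's bi-Galois object. For $\mathfrak{sl}_2$, the fibres of $T$ are, up to
conventions, among the Galois objects of G\"unther~\cite{Gu} and
De~Commer~\cite{DC}. Our contribution is the observation that this filtration
gives the homotopies directly.

\medskip

We work over a field~$k$, as does the theorem in question, and $\ot$
means~$\ot_k$. Right coactions are written $\delta(a)=a\sw0\ot a\sw1$, and left
coactions are denoted by~$\lambda$. The group of units of a ring $R$ is $U(R)$.
Statements of \cite{KS} are numbered as in the arXiv version.

\section{Hopf Galois extensions}

In this section and the next, $H$ is a pointed Hopf algebra with group of
group-like elements~$G$. Thus the simple left $H$-comodules are the lines $kg$,
$g\in G$.

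Let $A$ be a right $H$-comodule algebra and $B$ a subalgebra of the algebra
$A^{\co H}$ of coinvariants. We call $A$ an \emph{$H$-Galois extension of~$B$}
if $A$ is faithfully flat as a right $B$-module and the map
$$\can : A\ot_B A\to A\ot H,\quad x\ot y\mapsto xy\sw0\ot y\sw1,$$
is bijective. This forces $B=A^{\co H}$. Indeed, a coinvariant $x$ satisfies
$1\ot x=x\ot 1$ in $A\ot_BA$, so its class is killed by the injective map
$A/B\to A\ot_B(A/B)$. Our Galois extensions are therefore the right faithfully
flat ones of~\cite{KS}. Isomorphisms between them are understood to be the
identity on~$B$.

For a right comodule $M$ and a left comodule $V$, the cotensor product
$M\Box_HV$ is the subspace of $M\ot V$ on which $\delta\ot\id$ and
$\id\ot\lambda$ agree. The coactions identify $M$ with $M\Box_HH$ and $V$ with
$H\Box_HV$. One says that $M$ is \emph{coflat} if the functor $M\Box_H-$ is
exact. The comodule $H$ is coflat, and so are direct sums and direct summands
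of coflat comodules. We put
$$M_g=\{m\in M\mid \delta(m)=m\ot g\}\cong M\Box_H kg,\qquad
\soc M=\bigoplus_{g\in G}M_g .$$
For a comodule algebra $A$, the socle $\soc A\cong A\Box_Hk[G]$ is a $G$-graded
algebra. It is called \emph{strongly graded} if $A_gA_h=A_{gh}$ for all
$g,h\in G$.

\begin{Prop}\label{criterion}
A right $H$-comodule algebra $A$ is an $H$-Galois extension of $B=A^{\co H}$ if
and only if $A$ is coflat and $\soc A$ is strongly graded.
\end{Prop}

\pf
For a left comodule $V$, consider the $B$-bimodule $A\Box_HV$ and the natural
map
$$\beta_V : A\ot_B(A\Box_HV)\to A\ot V,\quad
a\ot\sum_i a_i\ot v_i\mapsto\sum_i aa_i\ot v_i .$$
Then $\beta_H$ is $\can$, and $\beta_{kg}$ is the multiplication
$A\ot_BA_g\to A$.

Suppose that $A$ is Galois. By flatness, $\beta_V$ is the composite of the
isomorphisms
$$A\ot_B(A\Box_HV)\cong(A\ot_BA)\Box_HV\cong(A\ot H)\Box_HV\cong A\ot V.$$
So $A\Box_H-$ is exact by faithful flatness. The multiplication map
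$\mu:A_g\ot_BA_h\to A_{gh}$ satisfies
$\beta_{kgh}(\id\ot\mu)=\beta_{kh}(\beta_{kg}\ot\id)$. Hence $\id\ot\mu$ is
bijective, and so is~$\mu$.

Conversely, suppose that $A$ is coflat and $\soc A$ is strongly graded. We
claim that for every~$V$,
\begin{equation}\label{claim}
\text{$\beta_V$ is bijective and $A\Box_HV$ is a flat right $B$-module.}
\end{equation}
Given $g\in G$, write $1=\sum_j y_jz_j$ with $y_j\in A_{g^{-1}}$ and
$z_j\in A_g$. Then $a\mapsto\sum_j ay_j\ot z_j$ is inverse to~$\beta_{kg}$, and
the formula $x=\sum_j y_j(z_jx)$ shows that $A_{g^{-1}}$ is a projective right
$B$-module. This proves \eqref{claim} for simple comodules. As $A\Box_H-$ is
exact, \eqref{claim} passes to extensions of comodules: use the snake lemma for
the first assertion, and the stability of flatness under extensions for the
second. It also passes to directed unions. Every comodule is the union of its
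finite-dimensional subcomodules, so the claim holds.

Taking $V=H$, we see that $\can$ is bijective and $A$ is flat. Taking $V=H/k1$,
we see that $A/B$ is flat. Therefore every left $B$-module $N$ embeds in
$A\ot_BN$, and $A$ is faithfully flat.
\epf

All $k[G]$-comodules are coflat. So the $k[G]$-Galois extensions of $B$ are the
strongly $G$-graded algebras with identity component~$B$, and $\soc$ takes
$H$-Galois extensions of $B$ to $k[G]$-Galois extensions of~$B$.

By an \emph{$H$-bicomodule algebra} we mean a left and right $H$-comodule
algebra whose two coactions commute.

\begin{Def}
Let $T$ be an $H$-bicomodule algebra, and $R$ a central subalgebra that is
coinvariant for both coactions. We say that $T$ is \emph{admissible over~$R$} if
its right coaction makes it an $H$-Galois extension of~$R$, and there is a group
homomorphism $G\to U(T)$, $g\mapsto u_g$, such that
$$\lambda(u_g)=g\ot u_g\quad\text{and}\quad\delta(u_g)=u_g\ot g .$$
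\end{Def}

In this case $T_g=Ru_g$, because $T_gu_g^{-1}=T^{\co H}=R$.

\begin{Prop}\label{cotensor}
Let $T$ be admissible over~$R$. Let $L$ be $H$ or~$k[G]$, and assume that
$\lambda(T)\subset L\ot T$. If $A$ is an $L$-Galois extension of~$B$, then
$A\Box_LT$ is an $H$-Galois extension of $B\ot R$, and
$$\soc(A\Box_LT)\cong(\soc A)\ot R .$$
\end{Prop}

\pf
The space $A\Box_LT$ is a subalgebra of $A\ot T$, and a subcomodule for the
right coaction on~$T$. It is coflat, because $A$ and $T$ are coflat by
Proposition~\ref{criterion} and
$$(A\Box_LT)\Box_HV=A\Box_L(T\Box_HV)$$
inside $A\ot T\ot V$. For $V=kg$ this equality gives
$(A\Box_LT)_g=A_g\ot Ru_g$. Hence $a\ot r\mapsto a\ot ru_g$, for $a\in A_g$ and
$r\in R$, defines an isomorphism of graded algebras from $(\soc A)\ot R$ onto
$\soc(A\Box_LT)$. The former is strongly graded, so
Proposition~\ref{criterion} applies.
\epf

\section{Homotopy}

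If $D$ is a $k[t]$-module and $i\in\{0,1\}$, we write $D|_i=D/(t-i)D$.

\begin{Def}\cite[Definition~2.3]{KS}
Let $A$ and $A'$ be $H$-Galois extensions of~$B$. A \emph{homotopy} from $A$ to
$A'$ is an $H$-Galois extension $D$ of $B[t]$ in which $t$ is central, such that
$D|_0\cong A$ and $D|_1\cong A'$. The set $\mathcal{H}_B(H)$ consists of the
classes for the equivalence relation generated by homotopies.
\end{Def}

In \cite{KS}, $D$ is regarded as an $H[t]$-Galois extension over the ground
ring~$k[t]$. This is the same notion, since $D\ot_{k[t]}H[t]=D\ot H$. The map
induced by the inclusion $\iota:k[G]\to H$ is, by definition,
$\iota^*A=A\Box_Hk[G]\cong\soc A$.

\begin{Lem}\label{welldefined}
The map $\iota^*:\mathcal{H}_B(H)\to\mathcal{H}_B(k[G])$ is well defined.
\end{Lem}

\pf
Let $D$ be a homotopy. Then $C=\soc D$ is a $k[G]$-Galois extension of $B[t]$ in
which $t$ is central. We must check that the natural map of graded algebras
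$\varphi:C|_i\to\soc(D|_i)$ is bijective. On the identity components it
is~$\id_B$. Write $1=\sum_j y_jz_j$ in $C|_i$, with $y_j$ of degree $g^{-1}$ and
$z_j$ of degree~$g$. For $x\in(D|_i)_g$ we have $x\varphi(y_j)\in B$, and
$x\mapsto\sum_j(x\varphi(y_j))z_j$ is inverse to $\varphi$ in degree~$g$.
\epf

\begin{Def}\label{contraction}
A \emph{contraction} of $H$ is an $H$-bicomodule algebra~$T$, admissible
over~$k[t]$, such that
\begin{enumerate}
\item[(a)] $T|_1\cong H$ as bicomodule algebras,
\item[(b)] the algebra $W=T|_0$ satisfies $\lambda(W)\subset k[G]\ot W$.
\end{enumerate}
\end{Def}

Condition (b) means that $W=\bigoplus_{g\in G}W^g$, where $W^g$ is the space of
all $w$ with $\lambda(w)=g\ot w$.

\begin{Prop}\label{bijection}
If $H$ has a contraction, then
$\iota^*:\mathcal{H}_B(H)\to\mathcal{H}_B(k[G])$ is bijective for every
algebra~$B$. Its inverse is induced by
$$C\mapsto\Ind C=C\Box_{k[G]}W=\bigoplus_{g\in G}C_g\ot W^g .$$
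\end{Prop}

\pf
Since $T$ is faithfully flat over $k[t]$, the algebra $W$ is non-zero. Its map
$\can$ is obtained from that of $T$ by setting $t=0$, so it is bijective. Thus
$W$ is admissible over~$k$. By Proposition~\ref{cotensor}, $\Ind$ takes
$k[G]$-Galois extensions of any algebra to $H$-Galois extensions of the same
algebra, and
$$\soc(\Ind C)\cong C .$$
If $C$ is a homotopy, the direct sum formula shows that $t$ is central in
$\Ind C$ and that $(\Ind C)|_i\cong\Ind(C|_i)$. So $\Ind$ is well defined on
homotopy classes and is a right inverse of~$\iota^*$.

Now let $A$ be an $H$-Galois extension of~$B$. By Proposition~\ref{cotensor},
$D=A\Box_HT$ is an $H$-Galois extension of $B[t]$, and $t$ is central in~$D$.
Applying the exact functor $A\Box_H-$ to the exact sequence
$$T\xrightarrow{\,t-i\,}T\to T|_i\to0,$$
we obtain
$$D|_1\cong A\Box_HH\cong A,\qquad
D|_0\cong A\Box_HW=\bigoplus_{g\in G}A_g\ot W^g=\Ind(\soc A).$$
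Hence $D$ is a homotopy from $\Ind(\soc A)$ to~$A$, and $\Ind$ is also a left
inverse of~$\iota^*$.
\epf

\section{Examples from quantum groups}

Let $H$ be a Hopf algebra generated as an algebra by a group $G$ of group-like
elements and by a family of elements $x_j$ with
\begin{equation}\label{skew}
\Delta(x_j)=g_j\ot x_j+x_j\ot1,\qquad g_j\in G.
\end{equation}
We assume that there is a group homomorphism
\begin{equation}\label{positive}
\deg:G\to\mathbb{Z}\quad\text{with}\quad\deg g_j>0\ \text{ for all }j.
\end{equation}

A \emph{word} is a finite sequence of letters, each of which is an element of
$G$ or one of the symbols~$x_j$. We use the same notation for a word and for its
product in~$H$. The \emph{length} of a word $w$ is its number of letters of the
form~$x_j$. Replacing each $x_j$ by $g_j$ and multiplying gives an element
$|w|\in G$, and we put $\deg w=\deg|w|$. Multiplying out \eqref{skew} gives
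\begin{equation}\label{words}
\Delta(w)=|w|\ot w+\sum_{S\neq\emptyset}w'_S\ot w''_S .
\end{equation}
Here $S$ runs over the non-empty sets of positions of letters $x_j$ in~$w$. The
word $w'_S$ is obtained by replacing each $x_j$ outside $S$ by~$g_j$, and
$w''_S$ is obtained by deleting the letters in~$S$. Thus $w''_S$ is shorter
than~$w$, and by~\eqref{positive},
\begin{equation}\label{degrees}
\deg w''_S<\deg w=\deg w'_S .
\end{equation}

Let $H^{(r)}$ be the span of the words of length at most~$r$. By \eqref{words},
these are left subcomodules, and $H^{(r)}/H^{(r-1)}$ is a sum of copies of
comodules $kg$ with $g\in G$. Every simple left comodule embeds in~$H$. So $H$
is pointed, and $G$ is the group of all its group-like elements. This argument
does not use~\eqref{positive}.

For $n\in\mathbb{Z}$, let $H_{\leq n}$ be the span of the words of degree at
most~$n$. These spaces increase with $n$ and exhaust~$H$. We have
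$1\in H_{\leq0}$ and $H_{\leq m}H_{\leq n}\subset H_{\leq m+n}$.

\begin{Lem}\label{filtration}
Let $n\in\mathbb{Z}$.
\begin{enumerate}
\item $H_{\leq n}$ is a subcoalgebra, and the left coaction on
$H_{\leq n}/H_{\leq n-1}$ factors through~$k[G]$.
\item $H_{\leq n}$ is a direct summand of the right comodule~$H$. It contains
$g\in G$ if and only if $\deg g\leq n$.
\end{enumerate}
\end{Lem}

\pf
(1) is immediate from \eqref{words} and~\eqref{degrees}.

(2) Choose a linear form $f$ on $H$ such that, for $g\in G$, we have $f(g)=1$ if
$\deg g\leq n$ and $f(g)=0$ otherwise. Then $P=(f\ot\id)\Delta$ is an
endomorphism of the right comodule $H$ preserving~$H_{\leq n}$. For any
word~$w$, the element $P(w)-f(|w|)w$ is a linear combination of shorter words of
smaller degree. By induction on the length, a word of degree at most $n$ is
killed by a power of $P-\id$, and an arbitrary word is sent into $H_{\leq n}$ by
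a power of~$P$.

We conclude as in Fitting's lemma. By the first property, $P$ is bijective
on~$H_{\leq n}$. So the right subcomodule $N=\bigcup_r\Ker P^r$ meets
$H_{\leq n}$ trivially. By the second, for any $h\in H$ there are $r\geq0$ and
$h'\in H_{\leq n}$ with $P^r(h)=P^r(h')$. Hence $H=H_{\leq n}\oplus N$. Finally,
$g$ lies in $H_{\leq n}$ if $\deg g\leq n$, and in $N$ otherwise.
\epf

\begin{Prop}\label{rees}
The Rees algebra
$$T=\bigoplus_{n\in\mathbb{Z}}H_{\leq n}\,t^n\subset H[t,t^{-1}]$$
is a contraction of~$H$. Consequently, under the assumptions \eqref{skew}
and~\eqref{positive}, the map
$\iota^*:\mathcal{H}_B(H)\to\mathcal{H}_B(k[G])$ is bijective for every
algebra~$B$.
\end{Prop}

\pf
Since the $H_{\leq n}$ are subcoalgebras, the formulas
$$\lambda(ht^n)=h\sw1\ot h\sw2t^n,\qquad\delta(ht^n)=h\sw1t^n\ot h\sw2$$
make $T$ a bicomodule algebra. The element $t$ is central and coinvariant on
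both sides. Put $u_g=g\,t^{\deg g}$. By Lemma~\ref{filtration}~(2), $T$ is coflat
as a right comodule, and
$$T_g=T\cap g\,k[t,t^{-1}]=k[t]\,u_g .$$
Thus $\soc T$ is the group algebra of $G$ over $k[t]$, and $T$ is admissible
over $k[t]$ by Proposition~\ref{criterion}.

Evaluation at $t=1$ maps $T$ onto~$H$. Its kernel is $(t-1)T$, because
$\sum_nh_n=0$ implies
$\sum_nh_nt^n=(1-t)\sum_n\bigl(\sum_{m\leq n}h_m\bigr)t^n$.
This is condition~(a) of Definition~\ref{contraction}. Condition~(b) follows
from Lemma~\ref{filtration}~(1), since
$T|_0=\bigoplus_nH_{\leq n}/H_{\leq n-1}$. The last assertion now follows from
Proposition~\ref{bijection}.
\epf

We now turn to the quantum groups. Let $\mathfrak{g}$ be a complex semisimple
Lie algebra whose Cartan matrix is symmetrized by integers $d_i\in\{1,2,3\}$.
Let $q\in k$ be non-zero, with $q^{2d_i}\neq1$ for all~$i$. The Hopf algebra
$U_q(\mathfrak{g})$ of \cite[Chapter~4]{J} has generators $E_i$, $F_i$,
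$K_i^{\pm1}$, where the $K_i$ are group-like and
$$\Delta(E_i)=K_i\ot E_i+E_i\ot1,\qquad
\Delta(F_i)=1\ot F_i+F_i\ot K_i^{-1}.$$
The $K_i$ form a basis of a free abelian subgroup $G$ of the units of
$U_q(\mathfrak{g})$ \cite[4.21]{J}.

\begin{Thm}[Kassel and Schneider]\label{Uq}
For every algebra $B$, the map
$$\iota^*:\mathcal{H}_B(U_q(\mathfrak{g}))\to\mathcal{H}_B(k[G])$$
induced by the inclusion $k[G]\subset U_q(\mathfrak{g})$ is a bijection.
\end{Thm}

\pf
Take for the $x_j$ the elements $E_i$ and $F_iK_i$. Both satisfy \eqref{skew}
with the group-like element~$K_i$. Put $\deg K_i=1$ for all~$i$, and apply
Proposition~\ref{rees}.
\epf

\begin{Expl}
For $\mathfrak{g}=\mathfrak{sl}_2$, the $k[t]$-algebra $T$ is generated by
$e=tE$, $F$ and $\kappa^{\pm1}$, where $\kappa=tK$. We have
$$eF-Fe=\frac{\kappa-t^2\kappa^{-1}}{q-q^{-1}},$$
$$\lambda(e)=K\ot e+E\ot t,\qquad\lambda(F)=1\ot F+F\ot t\kappa^{-1}.$$
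At $t=0$ the commutation rule becomes a $q$-boson relation, and $\lambda$
becomes a $G$-grading.
\end{Expl}

Condition \eqref{positive} fails for the finite-dimensional quantum groups,
whose group-like elements have finite order. To cover them as well, we pass to
a quotient of~$T$.

\begin{Prop}\label{quotient}
Let $H$ satisfy \eqref{skew} and~\eqref{positive}, and let $Z$ be a subgroup of
$G$ that is central in~$H$. Then $\overline{H}=H/(z-1\mid z\in Z)$ is pointed
with group $G/Z$, and it has a contraction.
\end{Prop}

\pf
The units $u_z$, $z\in Z$, are central in~$T$, and
$\overline{T}=T/(u_z-1\mid z\in Z)$ is an $\overline{H}$-bicomodule algebra. It
inherits the elements $u_g$ and conditions (a) and~(b) from~$T$. For
$z,z'\in Z$, the map $\can$ of $T$ turns multiplication by $u_z\ot u_{z'}$ into
multiplication by $u_{zz'}\ot z'$. It therefore induces a bijection
$\overline{T}\ot_{k[t]}\overline{T}\to\overline{T}\ot\overline{H}$.

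To prove faithful flatness over $k[t]$, filter $T$ by
$T^{(r)}=T\cap H^{(r)}[t,t^{-1}]$. The quotient $T^{(r)}/T^{(r-1)}$ embeds in
$(H^{(r)}/H^{(r-1)})[t,t^{-1}]$. So it is torsion-free over~$k[t]$, and its left
coaction is a $G$-grading. Multiplication by $u_z$ maps the component of degree
$g$ bijectively onto that of degree~$zg$. Hence
$$T^{(r)}/T^{(r-1)}\cong k[Z]\ot M_r,$$
where $M_r$ is the sum of the components indexed by a set of representatives
of~$G/Z$. As these quotients are free over~$k[Z]$, the module
$\overline{T}=k\ot_{k[Z]}T$ has an exhaustive filtration with the torsion-free
quotients~$M_r$. Its first term is $M_0\cong k[t][G/Z]$. Thus $\overline{T}$
contains $k[t]$, and both $\overline{T}$ and $\overline{T}/k[t]$ are
torsion-free, hence flat. So $\overline{T}$ is faithfully flat.

The same argument for the filtration $H^{(r)}$ shows that $k[G/Z]$ embeds
in~$\overline{H}$. Since $\overline{H}$ is generated by $G/Z$ and by elements
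satisfying~\eqref{skew}, it is pointed with group~$G/Z$.
\epf

\begin{Rem}
Suppose that $q$ has odd order $N>1$, prime to $3$ if $\mathfrak{g}$ has a
factor of type~$G_2$. We recall the standard construction of the
Frobenius-Lusztig kernel (see \cite{dCP},~\cite{AJS}). The $N$-th powers of the
root vectors $E_\alpha$, $F_\alpha$ generate a Hopf ideal $I$ of
$U_q(\mathfrak{g})$ with $I\cap k[G]=0$, the elements $K_i^N$ are central, and
$u_q(\mathfrak{g})$ is the quotient of $H=U_q(\mathfrak{g})/I$ by the relations
$K_i^N=1$. This $H$ still satisfies \eqref{skew} and~\eqref{positive}.
Propositions \ref{quotient} and~\ref{bijection}, with $Z=G^N$, therefore give
the bijection
$$\mathcal{H}_B(u_q(\mathfrak{g}))\cong\mathcal{H}_B(k[G/G^N])$$
of \cite[Remark~4.6]{KS}.
\end{Rem}

\end{document}
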